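# Sharp convergence rates for optimal stopping of piecewise deterministic Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast one can approximate the value of an optimal stopping problem for a piecewise deterministic Markov process (PDMP) in $\mathbb R^d$, with horizon the $N$th jump. The error bound of de Saporta, Dufour and Gonzalez is the square root of a quantization error in dimension $d+1$. We find the exact worst-case order of their scheme, and give a variant whose error is linear in a quantization error in dimension $d$. We then remove the dimension: a multilevel scheme reaches accuracy $\epsilon$ at cost $\epsilon^{-2}(\log 1/\epsilon)^{N-1+o(1)}$ without any regularity in the space variable. In high dimension, no simulation algorithm can lower either exponent. Both new schemes provide $\epsilon$-optimal stopping times.

## 1. Introduction

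This paper determines the rate at which the optimal stopping problem of a PDMP can be solved numerically. PDMPs were introduced by Davis [5]. Such a process follows a deterministic flow and jumps either at a random time or on reaching the boundary of its state space. We wish to maximize the expected reward over the stopping times bounded by the $N$th jump time.

Gugerli [11] obtained the dynamic programming equation for this problem, and Costa and Davis [4] gave a convergent approximation. De Saporta, Dufour and Gonzalez [7] obtained a rate by adapting the quantization method of Bally and Pagès [1]. They quantize the pairs formed by the post-jump locations and the inter-jump times. If $q$ is the $L^p$ quantization error, their main result [7, Theorem 5.1] gives an error $O(\sqrt q)$. With the usual quantization rate, accuracy $\epsilon$ then calls for grids of order $\epsilon^{-2d-2}$ points. The square root comes from an estimate on indicator functions, which is also used for impulse control [6] and under partial observation [2]. We know of no better rate for PDMPs under these assumptions.

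In discrete time, dimension-free rates come from multilevel Monte Carlo [9, 12] with a random level [16]. Zhou, Wang, Blanchet and Glynn [20] reach cost $O(\epsilon^{-2})$ when the process is unlikely to be near the stopping boundary. Without such a condition, the cost is $O(\epsilon^{-2-\delta})$ for every $\delta>0$ in [18, 19]. The best bound we know is due to Şen, Hu and Kuhn [17]. It is $O(\epsilon^{-2}\log^{2N-2}(1/\epsilon))$ in mean square, or $O(\epsilon^{-2}\log^{N}(1/\epsilon))$ in probability under an additional sub-Gaussian assumption, and they describe it as sharp up to logarithmic factors. The papers [17–19] treat general nested expectations, but not the maximization over a continuum of times that occurs between two jumps of a PDMP.

Our first results concern quantization, under the assumptions of [7]. The exact worst-case order of the scheme of [7] is $q^{p/(p+1)}$ (Theorem 5.3 and Example 7.1), so that scheme is not of first order. We obtain a first-order scheme by measuring time as a fraction of the exit time and quantizing only the locations (Theorem 5.2). Grids of order $\epsilon^{-d}$ points then suffice, and the time step no longer has to be bounded below.

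Our main result, Theorem 5.1, removes both the dimension and the Lipschitz assumptions in space. It gives mean square accuracy $\epsilon$ at cost
$$O\big(\epsilon^{-2}(\log 1/\epsilon)^{N-1}(\log\log 1/\epsilon)^{2N-2}\big).$$
It also covers discrete-time stopping with bounded rewards, where it halves the exponent $2N-2$ of [17]. Theorem 7.2 shows that order $\epsilon^{-2}(\log 1/\epsilon)^{N-1}$ simulations are necessary when $d\ge 24N+3$, even under all the assumptions of [7]. The $\log\log$ factor, and the exact logarithmic order in low dimension, remain open. Throughout, $N$ is fixed. For large $N$ and small $d$, quantization may well be preferable.

The recursive multilevel structure is taken from [17, 19, 20]. We choose and evaluate decisions on independent samples as in [3], and we use the median device of [15]. The new ingredient is the decision rule. At each level we select the *earliest* time that cannot be improved by much, relative to the distance moved. This time is nearly monotone in the level, so the normalized variances of all the levels have a bounded sum. The rule is reminiscent of Lepski's method [13] and of Ekeland's principle [8]. The lower bound compares two mixtures, as in [14], here on many scales and recursively.

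Section 2 contains the definitions and assumptions, and Section 3 the dynamic programming equation. The schemes are built in Section 4 and analyzed in Section 5. Section 6 deals with stopping times, and Section 7 gives the examples that prove sharpness. Technical results are in the Appendices.

## 2. Definitions and assumptions

### 2.1. The process

Let $E\subset\mathbb R^d$ be open. A PDMP is specified by a continuous flow $\phi$, a measurable rate $\lambda\ge0$, and a Markov kernel $Q$ on $\overline E$ with $Q(x,E\setminus\{x\})=1$. Let $t^*(x)$ be the first time at which $\phi(x,\cdot)$ meets $\partial E$. Under $\mathbf P_x$, the process $X$ follows $\phi(x,\cdot)$ until a time $T_1$ such that
$$\mathbf P_x(T_1>t)=\exp\Big(-\int_0^t\lambda(\phi(x,s))\,ds\Big)\mathbf 1_{\{t<t^*(x)\}}.$$
It then restarts from a point with law $Q(\phi(x,T_1),\cdot)$. As usual, the expected number of jumps in bounded time is supposed finite. We write $(\mathcal F_t)$ for the filtration and $T_0=0<T_1<\cdots$ for the jump times. We set $S_0=0$ and
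$$Z_n=X(T_n),\qquad S_{n+1}=T_{n+1}-T_n,\qquad U_{n+1}=S_{n+1}/t^*(Z_n).$$

### 2.2. Assumptions

For a function $w$ on $\overline E$, let $[w]_1,[w]_2,[w]_*$ be the best constants such that, for $x,y\in E$,
$$\begin{aligned}
|w(\phi(x,t))-w(\phi(y,t))|&\le[w]_1|x-y|, && t\le t^*(x)\wedge t^*(y),\\
|w(\phi(x,t))-w(\phi(x,s))|&\le[w]_2|t-s|, && s,t\le t^*(x),\\
|w(\phi(x,t^*(x)))-w(\phi(y,t^*(y)))|&\le[w]_*|x-y|.
\end{aligned}$$
Let $\mathbf L^c$ be the set of bounded measurable $w$ for which all three are finite. The reward is a measurable function $g$ on $\overline E$.

**Assumption 2.1.** The functions $\lambda,t^*,|g|$ are bounded by $C_\lambda,C_{t^*},C_g$, and $[g]_2<\infty$.

**Assumption 2.2.** One has $g\in\mathbf L^c$, and $t^*$ is Lipschitz with constant $[t^*]$. The rate $\lambda$ satisfies the first inequality above, with a finite constant, for $t<t^*(x)\wedge t^*(y)$. There is a constant $[Q]$ such that $[Qw]_1\le[Q][w]_1$ and $[Qw]_*\le[Q][w]_*$ for all $w\in\mathbf L^c$.

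Together these are the assumptions of [7]. Assumption 2.1 is always in force, and Assumption 2.2 only where stated. The letter $C$ denotes constants that depend only on $N$ and on the constants in the assumptions in force.

## 3. The optimal stopping problem

Fix $N\ge1$ and $X(0)=x_0$. Set
$$v_n(x)=\sup_{\tau\le T_{N-n}}\mathbf E_x[g(X(\tau))],\qquad V_n=v_n(Z_n).$$
We want to compute $V_0$. By [11, Theorem 1], $v_N=g$ and
$$v_n(x)=\sup_{t\le t^*(x)}\mathbf E_x\big[v_{n+1}(Z_1)\mathbf 1_{\{S_1<t\}}+g(\phi(x,t))\mathbf 1_{\{S_1\ge t\}}\big]\vee\mathbf E_x[v_{n+1}(Z_1)].$$
On $[0,t^*(x))$, the variable $S_1$ has a density bounded by $C_\lambda$. The first expectation is therefore $([g]_2+2C_gC_\lambda)$-Lipschitz in $t\in[0,t^*(x)]$.

For $a\in[0,1]$, set $g_a(x)=g(\phi(x,at^*(x)))$ and
$$J_n(x,a)=\mathbf E_x\big[v_{n+1}(Z_1)\mathbf 1_{\{U_1\le a\}}+g_a(x)\mathbf 1_{\{U_1>a\}}\big].$$
Since $U_1\le1$, the choice $a=1$ means waiting for the next jump. Let $G_m=\{0,1/m,\dots,1\}$ and $\alpha=C_{t^*}([g]_2+2C_gC_\lambda)$. Then
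$$v_n(x)=\sup_{a\in[0,1]}J_n(x,a),\qquad 0\le v_n(x)-\max_{a\in G_m}J_n(x,a)\le\alpha/m.\tag{3.1}$$

**Lemma 3.1.** *Under Assumption 2.2, there is a constant $[J]\le C$ such that $g_a$ and $J_n(\cdot,a)$ are $[J]$-Lipschitz for all $a$ and all $n<N$, and*
$$|J_n(x,s/t^*(x))-J_n(y,s/t^*(y))|\le[J]\,|x-y|\qquad\text{for } s<t^*(x)\wedge t^*(y).\tag{3.2}$$

*Proof.* By [7, Proposition A.7], $v_{n+1}\in\mathbf L^c$. Then (3.2) is [7, Lemma A.3], and the claim for $J_n(\cdot,1)$ is [7, Lemma A.4]. The other claims follow from the Lipschitz continuity in time and from $|at^*(x)-at^*(y)|\le[t^*]|x-y|$. ∎

## 4. Approximations of the value function

### 4.1. Quantization schemes

Let $\widehat Z_n$ be an $\mathcal F_{T_n}$-measurable variable taking finitely many values in $E$, with $\widehat Z_0=x_0$. A typical choice is the projection of $Z_n$ on a grid.

**Definition 4.1.** Fix $m\ge1$. Set $\widehat v_N=g$, $\widehat V_n=\widehat v_n(\widehat Z_n)$ and, for $n<N$,
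$$\widehat J_n(z,a)=\mathbf E\big[\widehat V_{n+1}\mathbf 1_{\{U_{n+1}\le a\}}+g_a(z)\mathbf 1_{\{U_{n+1}>a\}}\mid\widehat Z_n=z\big],\qquad \widehat v_n(z)=\max_{a\in G_m}\widehat J_n(z,a).$$

These expectations are finite sums. Their weights are given by the law of $(\widehat Z_n,\widehat Z_{n+1},\lceil mU_{n+1}\rceil)$, which does not depend on $g$. As in [7], we regard the weights as known.

The scheme of [7] uses instead the projection $(\widehat Z_n,\widehat S_n)$ of $(Z_n,S_n)$ on a grid. Take a step $\Delta$ smaller than $t^*$ at all grid points, and let $G(z)=\{i\Delta:0\le i\le\lfloor t^*(z)/\Delta\rfloor-1\}$. That scheme sets $\widetilde V_N=g(\widehat Z_N)$ and
$$\widetilde V_n=\max_{s\in G(\widehat Z_n)}\mathbf E\big[\widetilde V_{n+1}\mathbf 1_{\{\widehat S_{n+1}<s\}}+g(\phi(\widehat Z_n,s))\mathbf 1_{\{\widehat S_{n+1}\ge s\}}\mid\widehat Z_n\big]\vee\mathbf E[\widetilde V_{n+1}\mid\widehat Z_n].\tag{4.1}$$

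### 4.2. Multilevel scheme

One unit of *cost* is one simulation of $(U_1,Z_1)$ under $\mathbf P_x$ at a chosen point $x$, or one evaluation of $g_a(x)$. A *sampler* $W$ is a randomized procedure that returns a number $W(x)$ for each $x\in E$.

Given $W$ and $x$, simulate $(U,Z)$ with the law of $(U_1,Z_1)$ under $\mathbf P_x$, run $W$ at $Z$, and form the random function
$$Y(a)=W(Z)\mathbf 1_{\{U\le a\}}+g_a(x)\mathbf 1_{\{U>a\}},\qquad a\in[0,1].$$
Let $\overline Y_k$ be the mean of $k$ independent copies of $Y$. Each step below uses new copies.

Fix an integer $L\ge2$ and set $r=\lceil2\log_2L\rceil$. Split $[0,1]$ into the blocks $I_i=[i/L,(i+1)/L)$ for $0\le i<L$, and $I_L=\{1\}$. Set
$$u_i=i/L\quad(i<L),\qquad u_L=2,\qquad \rho_{ij}=(|u_i-u_j|+1/L)^{1/2}\le\sqrt3.$$
For $l\in\mathbb Z$, let $\eta_l=2^{-l}\eta_0$, where the constant $\eta_0$ is fixed in Lemma 5.4.

**Definition 4.2.** The *selection at level $l\ge0$* produces $a_l\in[0,1]$ as follows.

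1. Compute
$$\widehat f_i=\max_{I_i\cap G_{L2^l}}\overline Y_{r4^l},\qquad \widehat\omega_i=\max_j\frac{\widehat f_j-\widehat f_i}{\rho_{ij}},\qquad 0\le i\le L.$$
Do this $2r+1$ times independently, and let $\widetilde\omega_i$ be the median of the values of $\widehat\omega_i$.
2. Let $i_l$ be the smallest minimizer of $i\mapsto\widetilde\omega_i\vee\eta_l$.
3. Let $a_l$ be the smallest maximizer of $\overline Y_{4^l}$ on $I_{i_l}\cap G_{L2^l}$.

**Definition 4.3.** The sampler $\mathcal TW$ picks $l\in\{0,\dots,L\}$ with probability $\pi_l$ proportional to $4^{-l}$, and returns $D_l/\pi_l$, where
$$D_0=Y(a_0),\qquad D_l=\overline Y_{4^l}(a_l)-\overline Y_{4^l}(a_{l-1})\quad(l\ge1).$$
Here $a_l$ and $a_{l-1}$ are independent selections, and the same new function $\overline Y_{4^l}$ is evaluated at both.

**Definition 4.4.** Set $W_N=g$ and $W_n=\mathcal TW_{n+1}$. For $n<N$, let $\check J_n(x,\cdot)$ be the function $\overline Y_{4^L}$ built from $W_{n+1}$ at $x$. The approximation of $V_0$ is
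$$\check V_0=\max_{a\in G_{2^L}}\check J_0(x_0,a).$$

## 5. Error estimates for the value function

Our main result uses no regularity in space, and its constant does not depend on $d$.

**Theorem 5.1.** *Let $0<\epsilon\le1/16$ and $L=\lceil\log_2(1/\epsilon)\rceil$. Under Assumption 2.1 alone, $\|\check V_0-V_0\|_2\le C\epsilon$, and the expected cost of $\check V_0$ is at most*
$$C\epsilon^{-2}(\log1/\epsilon)^{N-1}(\log\log1/\epsilon)^{2N-2}.$$

For the quantization schemes we have the following bounds, for every $p\ge1$.

**Theorem 5.2.** *Under Assumption 2.2, for all $m\ge1$ and $n\le N$,*
$$\|V_n-\widehat V_n\|_p\le3[J]\sum_{k=n}^N\|Z_k-\widehat Z_k\|_p+(N-n)\frac{\alpha}{m}.$$

**Theorem 5.3.** *Under Assumption 2.2, let $q=\max_n(\|Z_n-\widehat Z_n\|_p+\|S_n-\widehat S_n\|_p)$. The scheme (4.1) satisfies*
$$|V_0-\widetilde V_0|\le C\big(\Delta+q+(q/\Delta)^p\big).$$
*In particular, if $q\le1$ and the step is $\Delta=q^{p/(p+1)}$, the error is at most $Cq^{p/(p+1)}$.*

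If the $Z_n$ have a moment of order greater than $p$, there are $M$-point grids with $\|Z_n-\widehat Z_n\|_p=O(M^{-1/d})$ [10]. Theorem 5.2 with $m\ge M^{1/d}$ then gives the rate $M^{-1/d}$, in place of the rate $M^{-1/(2d+2)}$ of [7].

We first prove Theorem 5.1. In Sections 5.1 and 5.2, fix $x\in E$ and a sampler $W$ with $\sup_z\mathbf E[W(z)^2]\le A$. Constants may depend on $A$, but not on $x$, $l$ or $L$. Set
$$F(a)=\mathbf E[Y(a)],\qquad \zeta_k=\overline Y_k-F,\qquad f_i=\sup_{I_i}F,\qquad \omega_i=\max_j\frac{f_j-f_i}{\rho_{ij}}.$$
Note that $\min_i\omega_i=0$. By Lemma A.1, $F$ is $C$-Lipschitz on $[0,1)$, and
$$\mathbf E[(Y(a)-Y(a'))^2]\le C\rho_{ij}^2\qquad(a\in I_i,\ a'\in I_j),\tag{5.1}$$
$$\mathbf E\big[\sup_{[0,1]}\zeta_k^2\big]\le C/k,\qquad \mathbf E[(\operatorname{osc}_I\zeta_k)^2]\le C|I|/k\tag{5.2}$$
for every interval $I\subset[0,1)$. Here $\operatorname{osc}$ denotes the supremum minus the infimum.

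### 5.1. Error of the selection

**Lemma 5.4.** *There is a constant $C_1\ge1$ such that $\mathbf E[(\widehat\omega_i-\omega_i)^2]\le C_14^{-l}$ at level $l$. Take $\eta_0=(32C_1)^{1/2}$. Then $R_l=\max_i|\widetilde\omega_i-\omega_i|$ satisfies*
$$\mathbf P(R_l>t)\le L^{-1}\Big(\frac{\eta_l}{2t}\Big)^4\qquad\text{for }t\ge\eta_l/2.\tag{5.3}$$

*Proof.* Let $k=r4^l$. The grid has mesh $2^{-l}/L$ and $\rho_{ij}\ge L^{-1/2}$, so
$$|\widehat\omega_i-\omega_i|\le\max_{j\ne i}\frac{\operatorname{osc}_{I_i\cup I_j}\zeta_k}{\rho_{ij}}+C2^{-l}.$$
If $i=L$ or $j=L$, then $\rho_{ij}\ge1$. By (5.2), these terms contribute at most $C/k$ to the second moment of the maximum.

Group the other indices $j$ according to the integer $s$ with $2^s\le1+|i-j|<2^{s+1}$. Within a group $\rho_{ij}^2\ge2^s/L$, and all the blocks involved lie in an interval of $[0,1)$ of length at most $2^{s+2}/L$. By (5.2), each of the at most $r+1$ groups contributes at most $C/k$. This proves the first claim.

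If a median is off by more than $t$, so are at least $r+1$ of the $2r+1$ values. Chebyshev's inequality and a union bound give
$$\mathbf P(R_l>t)\le(L+1)\Big(\frac{4C_14^{-l}}{t^2}\Big)^{r+1}=(L+1)2^{-r-1}\Big(\frac{\eta_l}{2t}\Big)^{2r+2}.$$
Since $2^r\ge L^2$, (5.3) follows. ∎

Define the deterministic indices $\iota_l=\min\{i:\omega_i\le\eta_l\}$ for $l\in\mathbb Z$. They are nondecreasing in $l$, which is the key to the variance bound.

**Lemma 5.5.** *One has*
$$\omega_{i_l}\le\eta_l+2R_l,\qquad \mathbf E[(f_{i_l}-F(a_l))^2]\le C4^{-l}/L.\tag{5.4}$$
*Moreover, $\iota_{l-1}\le i_l\le\iota_{l+1}$ on the event $\{R_l\le\eta_l/2\}$.*

*Proof.* Comparing $i_l$ with an index where $\omega$ vanishes gives $\widetilde\omega_{i_l}\le\eta_l\vee R_l$. This yields the first inequality.

Given $i_l=i<L$, step 3 gives
$$0\le f_i-F(a_l)\le\operatorname{osc}_{I_i}\zeta_{4^l}+C2^{-l}/L,$$
where $\zeta_{4^l}$ is independent of $i_l$. For $i_l=L$ the difference is zero. So (5.2) yields the second inequality.

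Finally, suppose $R_l\le\eta_l/2$. Then $\widetilde\omega_{\iota_{l+1}}\le\eta_l$. Hence $i_l$ is the first index with $\widetilde\omega_i\le\eta_l$, and $i_l\le\iota_{l+1}$. Also $\omega_{i_l}\le3\eta_l/2\le\eta_{l-1}$, so $i_l\ge\iota_{l-1}$. ∎

### 5.2. Bias, variance and cost of one step

**Proposition 5.6.** *Suppose that the expected cost of $W$ is at most $K\ge1$ at every point. Then*
$$\big|\mathbf E[\mathcal TW(x)]-\sup F\big|\le C2^{-L},\qquad \mathbf E[\mathcal TW(x)^2]\le C,$$
*and the expected cost of $\mathcal TW(x)$ is at most $CLr^2K$.*

*Proof.* The expectations of the $D_l$ telescope, so $\mathbf E[\mathcal TW(x)]=\mathbf E[F(a_L)]$. Moreover,
$$0\le\sup F-F(a_L)\le\sqrt3\,\omega_{i_L}+f_{i_L}-F(a_L).$$
The bound on the bias follows from (5.3) and (5.4).

For the second moment, note that $\mathbf E[D_0^2]\le A+C_g^2$. Let $l\ge1$ and write $\rho=\rho_{i_li_{l-1}}$. Conditioning on the two selections and using (5.1), we get
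$$\mathbf E[D_l^2]\le\mathbf E[(F(a_l)-F(a_{l-1}))^2]+C4^{-l}\mathbf E[\rho^2].$$
The definition of $\omega$ gives $|f_i-f_j|\le(\omega_i\vee\omega_j)\rho_{ij}$. With (5.4), this yields
$$\mathbf E[D_l^2]\le C\,\mathbf E\big[(\eta_l+R_l+R_{l-1})^2\rho^2\big]+C4^{-l}/L.\tag{5.5}$$

Let $B=\{R_l>\eta_l/2\}\cup\{R_{l-1}>\eta_{l-1}/2\}$. By (5.3), $\mathbf P(B)\le2/L$, and integrating (5.3) gives $\mathbf E[(R_l^2+R_{l-1}^2)\mathbf 1_B]\le C4^{-l}/L$. So $B$ contributes at most $C4^{-l}/L$ to (5.5).

Outside $B$, Lemma 5.5 places both $i_l$ and $i_{l-1}$ between $\iota_{l-2}$ and $\iota_{l+1}$. Therefore
$$4^l\,\mathbf E[D_l^2]\le C\big(u_{\iota_{l+1}}-u_{\iota_{l-2}}+1/L\big).$$
The sequence $u_{\iota_l}$ is nondecreasing with values in $[0,2]$. The terms in parentheses thus sum to at most $7$ over $1\le l\le L$. Since $\pi_l\ge\frac344^{-l}$, we obtain
$$\mathbf E[\mathcal TW(x)^2]=\sum_{l=0}^L\mathbf E[D_l^2]/\pi_l\le C.$$

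Level $l$ uses at most $Cr^24^l$ copies of $Y$ and $L2^l+1$ values $g_a(x)$. The expected cost is therefore at most $C\sum_{l\le L}4^{-l}(r^24^lK+L2^l)\le CLr^2K$. ∎

### 5.3. Proof of Theorem 5.1

Let $\beta_n=\sup_x|\mathbf E[W_n(x)]-v_n(x)|$, so that $\beta_N=0$. For $W=W_{n+1}$, one has $\sup_a|F(a)-J_n(x,a)|\le\beta_{n+1}$. By (3.1), Proposition 5.6 and backward induction,
$$\beta_n\le C2^{-L},\qquad \sup_x\mathbf E[W_n(x)^2]\le C,$$
and $W_n$ has expected cost at most $C(Lr^2)^{N-n}$. Then (5.2) gives, for all $x$ and all $n<N$,
$$\Big\|\sup_a|\check J_n(x,a)-J_n(x,a)|\Big\|_2\le C2^{-L}.\tag{5.6}$$
Together with (3.1), this proves the error bound. The expected cost of $\check V_0$ is at most $C4^L(Lr^2)^{N-1}$, as claimed. ∎

**Remark 5.7.** The proof uses no structure on $E$. With $U\equiv1$ and $g_a=g$, it applies to the optimal stopping of any simulable discrete-time process with bounded rewards, the state being the past trajectory.

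**Remark 5.8.** Counting arithmetic operations as well multiplies the cost bound by at most $CL$. Indeed, $\overline Y_k$ is computed on a grid by cumulative sums, and the $\widehat\omega_i$ require $O(L^2)$ further operations.

### 5.4. Proof of Theorem 5.2

Let $\delta_n=|Z_n-\widehat Z_n|$. The strong Markov property gives
$$J_n(Z_n,a)=\mathbf E\big[V_{n+1}\mathbf 1_{\{U_{n+1}\le a\}}+g_a(Z_n)\mathbf 1_{\{U_{n+1}>a\}}\mid\mathcal F_{T_n}\big].$$
The indicator functions are the same as in Definition 4.1. Hence, by Lemma 3.1,
$$\big|\widehat J_n(\widehat Z_n,a)-\mathbf E[J_n(Z_n,a)\mid\widehat Z_n]\big|\le\mathbf E\big[|\widehat V_{n+1}-V_{n+1}|+[J]\delta_n\mid\widehat Z_n\big].$$
Now compare both $\mathbf E[J_n(Z_n,a)\mid\widehat Z_n]$ and $J_n(Z_n,a)$ with $J_n(\widehat Z_n,a)$. For all $a\in G_m$, this gives
$$|\widehat J_n(\widehat Z_n,a)-J_n(Z_n,a)|\le\xi_n:=\mathbf E\big[|\widehat V_{n+1}-V_{n+1}|+2[J]\delta_n\mid\widehat Z_n\big]+[J]\delta_n.\tag{5.7}$$
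By (3.1),
$$\|V_n-\widehat V_n\|_p\le\|\xi_n\|_p+\frac\alpha m\le\|V_{n+1}-\widehat V_{n+1}\|_p+3[J]\|\delta_n\|_p+\frac\alpha m.\tag{5.8}$$
Since $|V_N-\widehat V_N|\le[J]\delta_N$, the result follows. ∎

### 5.5. Proof of Theorem 5.3

Let $A_n=\{[t^*]\delta_n\ge\Delta/2\}$ and $B_n=\{|S_{n+1}-\widehat S_{n+1}|>\Delta/2\}$. By Markov's inequality, both events have probability at most $C(q/\Delta)^p$.

Let $s\in G(\widehat Z_n)$, so that $s\le t^*(\widehat Z_n)-\Delta$. Outside $A_n$, one has $s+\Delta/2<t^*(Z_n)$, and hence
$$\mathbf P(|S_{n+1}-s|\le\Delta/2\mid\mathcal F_{T_n})\le C_\lambda\Delta.$$
Outside $B_n$, the indicators $\mathbf 1_{\{S_{n+1}<s\}}$ and $\mathbf 1_{\{\widehat S_{n+1}<s\}}$ agree unless $|S_{n+1}-s|\le\Delta/2$.

In (4.1), bound the integrand by $C_g$ on $A_n$. Outside $A_n$, replace $\widetilde V_{n+1}$, $\widehat S_{n+1}$ and $g(\phi(\widehat Z_n,s))$ by $V_{n+1}$, $S_{n+1}$ and $g(\phi(Z_n,s))$. Then condition on $\mathcal F_{T_n}$ and apply (3.2). The term of index $s$ in (4.1) thus differs from $J_n(\widehat Z_n,s/t^*(\widehat Z_n))$ by at most
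$$\mathbf E\big[|\widetilde V_{n+1}-V_{n+1}|+C(\delta_n+\mathbf 1_{A_n}+\mathbf 1_{B_n})\mid\widehat Z_n\big]+C\Delta.$$
By Lemma 3.1, the last term of (4.1) differs from $J_n(\widehat Z_n,1)$ by no more than this.

Every point of $[0,t^*(z))$ is within $2\Delta$ of $G(z)$, and $|V_n-v_n(\widehat Z_n)|\le[J]\delta_n$. Taking maxima and then expectations gives
$$\|\widetilde V_n-V_n\|_1\le\|\widetilde V_{n+1}-V_{n+1}\|_1+C\big(\Delta+q+(q/\Delta)^p\big).$$
The theorem follows by iteration. ∎

## 6. Construction of an $\epsilon$-optimal stopping time

For $0\le n<N$, let $a_n^*$ be an $\mathcal F_{T_n}$-measurable variable with values in $[0,1]$. Let $\sigma$ be the first $n<N$ with $U_{n+1}>a_n^*$, and let $\sigma=N$ if there is none. Set
$$\tau=T_\sigma+a_\sigma^*t^*(Z_\sigma)\quad\text{if }\sigma<N,\qquad \tau=T_N\quad\text{if }\sigma=N.$$
This rule fixes a waiting time at each jump, so it is a stopping time (see [7, Proposition B.5]).

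**Lemma 6.1.** *One has*
$$V_0-\mathbf E[g(X(\tau))]=\sum_{n<N}\mathbf E\big[\mathbf 1_{\{\sigma\ge n\}}(V_n-J_n(Z_n,a_n^*))\big].$$

*Proof.* By the strong Markov property,
$$\mathbf E[\mathbf 1_{\{\sigma\ge n\}}J_n(Z_n,a_n^*)]=\mathbf E[\mathbf 1_{\{\sigma\ge n+1\}}V_{n+1}]+\mathbf E[\mathbf 1_{\{\sigma=n\}}g(X(\tau))].$$
Sum over $n$ and use $V_N=g(Z_N)$. ∎

**Theorem 6.2.**

(a) *Under Assumption 2.2, let $a_n^*$ maximize $\widehat J_n(\widehat Z_n,\cdot)$ on $G_m$. Then*
$$0\le V_0-\mathbf E[g(X(\tau))]\le2N\Big(3[J]\sum_{k=0}^N\|Z_k-\widehat Z_k\|_1+N\frac\alpha m\Big).$$

(b) *In the setting of Theorem 5.1, let $a_n^*$ maximize $\check J_n(Z_n,\cdot)$ on $G_{2^L}$, computed at time $T_n$ with random numbers independent of $X$. Then $0\le V_0-\mathbf E[g(X(\tau))]\le C\epsilon$, where the expectation includes these random numbers. The total expected cost obeys the bound of Theorem 5.1.*

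*Proof.* In case (a), (3.1) and (5.7) give $0\le V_n-J_n(Z_n,a_n^*)\le2\xi_n+\alpha/m$. We conclude by (5.8) and Lemma 6.1.

In case (b), apply Lemma 6.1 for fixed random numbers and then average over them. By (3.1) and (5.6), $\mathbf E[V_n-J_n(Z_n,a_n^*)]\le C2^{-L}$. At most $N$ functions $\check J_n$ are computed. ∎

## 7. Examples and lower bounds

### 7.1. Sharpness for quantization

**Example 7.1.** Take $E=(-2,1)$, $\phi(x,t)=x+t$, $\lambda=1$, $x_0=0$ and $N=1$. Let $Q(x,\cdot)$ be uniform on $(-2,-1)$. Both assumptions hold for every Lipschitz reward.

*The order in Theorem 5.2 is exact.* Let $\widehat Z_1$ be the projection of $Z_1$ on a grid $\Gamma\subset(-2,-1)$, and let $g$ be the distance to $\Gamma\cup[0,1]$. Then $\widehat V_0=0$, while $V_0\ge\|Z_1-\widehat Z_1\|_1$.

*The order in Theorem 5.3 is exact.* Let $h\le1/8$, and project $(Z_1,S_1)$ on a product grid. The first factor has mesh at most $h^2$ in $(-2,-1)$. The second has mesh at most $h^2$ in $[0,\frac12-h]\cup[\frac12+h,1]$, endpoints included, and has no point in between. Then $q\asymp h^{1+1/p}$.

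Let $g$ vanish on $[-2,-1]$, equal $e^{\gamma x}$ on $[0,1]$, and be affine in between.

- If $\Delta\le h/2$, take $\gamma=1$, so that $V_0=1$. The set $G(0)$ contains some $s\in[\frac12+\frac h2,\frac12+h]$, and $\mathbf P(\widehat S_1\ge s)=e^{-1/2}$. Thus $\widetilde V_0\ge e^{h/2}$.
- If $\Delta>h/2$, take $\gamma=2$, so that $V_0=e$. Every $s\in G(0)$ is less than $1-h/2$. The term $e^{2s}\mathbf P(\widehat S_1\ge s)$ is at most $e^{3/4}$ if $s\in(\frac12-h,\frac12+h]$, and at most $e^{s+h^2}$ otherwise. Thus $\widetilde V_0\le e^{1-h/4}$.

For every step $\Delta$, one of these two fixed rewards gives an error of order at least $h\asymp q^{p/(p+1)}$.

### 7.2. A lower bound for all simulation algorithms

Consider randomized algorithms that know all the data except $Q$. They may simulate $(U_1,Z_1)$ from adaptively chosen points of $E$, and all other operations are free.

**Theorem 7.2.** *Let $d\ge24N+3$. There is $c>0$ such that the following holds for every large integer $K$. There is a finite family of problems in $\mathbb R^d$ that differ only in $Q$ and satisfy Assumptions 2.1 and 2.2 with constants depending only on $N$ and $d$. Any algorithm that uses on average at most $K$ simulations on each of them has mean absolute error at least*
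$$cK^{-1/2}(\log K)^{(N-1)/2}$$
*on one of them. In particular, accuracy $\epsilon$ requires order $\epsilon^{-2}(\log1/\epsilon)^{N-1}$ simulations.*

In the construction, each state carries a hidden *type*, proportional to the gain from waiting rather than stopping. The types are spread over $L$ scales.

Let $L$ be the largest power of two with $2^{6LN}\le K$, and let $H=2^L$. Then $L\asymp\log K$ and $H^{6N}\le K<H^{12N}$. Set $b_n=H^{3(N-n)}$. The types of each stage $n$, and for $n\ge1$ their law $\mu_n$ and a function $s_n$, are as follows.

- At stage $N$, $\mu_N$ is uniform on $\{-1,1\}$ and $s_N(\theta)=\theta$.
- For $1\le n<N$ and $1\le j\le L$, let $\theta_{n,j}=2^{-j}/(Hb_{n+1})$. The law $\mu_n$ gives mass $1/2$ to $0$ and mass $1/(4L)$ to each $\pm\theta_{n,j}$. Set
$$s_n(\pm\theta_{n,j})=\frac{\sqrt L}{32\,\theta_{n,j}},\qquad s_n(0)=-\frac1L\sum_js_n(\theta_{n,j}).$$
- At stage $0$, the type $\theta_0$ is either $0$ or $\theta^*=1/(10\sqrt K)$.

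Then $\int s_n\,d\mu_n=0$ and $|s_n|\le b_n$. Moreover, every type $\theta$ of stage $n<N$ satisfies
$$|\theta s_{n+1}|\le1/H.\tag{7.1}$$

Let $E=(-1,1)\times\mathbb R\times\mathbb R^{d-2}$, with points $x=(x_1,x_2,y)$. The flow increases $x_1$ at unit speed, and $\lambda=1$. Let $\mathcal Y$ be the set of centers of the $H^{d-2}$ cubes of side $1/H$ that tile $[0,1]^{d-2}$. The points $(0,n,y)$ with $y\in\mathcal Y$ are the *sites* of stage $n$, and $\nu_n$ is the uniform law on them. Let $x_0$ be a site of stage $0$.

Sites receive types through maps $\vartheta_n$ on $\mathcal Y$. We take $\vartheta_0\equiv\theta_0$ and $\vartheta_N(y)=\operatorname{sign}(y_1-\frac12)$. For $1\le n<N$, $\vartheta_n$ is any map that sends the uniform law to $\mu_n$. Such maps exist because $4L$ divides $H^{d-2}$. The family of problems is indexed by $\theta_0$ and these maps.

For $y\in\mathbb R^{d-2}$, let $P_{n,y}$ be the law whose density with respect to $\nu_{n+1}$ is
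$$y'\mapsto1+s_{n+1}(\vartheta_{n+1}(y'))\sum_{y''\in\mathcal Y}(1-2H|y-y''|)^+\vartheta_n(y'').$$
Let $\nu$ be uniform on $\{0\}\times[-2,-1]\times\{0\}$, and set
$$Q(x,\cdot)=\nu+\frac{1-x_1}2\sum_{n=0}^{N-1}(1-2|x_2-n|)^+(P_{n,y}-\nu),$$
$$g(x)=-x_1+\sum_{n=0}^N(1-|x_2-n|)^+c_n.$$
Here $c_N=(y_1\vee0)\wedge1$, and $c_0,\dots,c_{N-1}\in[0,1]$ are constants.

**Lemma 7.3.** *These problems satisfy both assumptions with constants depending only on $N$ and $d$. One can choose $c_0,\dots,c_{N-1}$, common to the whole family, so that $V_0$ depends only on $\theta_0$ and its two values differ by $\delta\ge c'K^{-1/2}L^{(N-1)/2}$, where $c'=c'(N)>0$.*

*Proof.* The flow is a translation, $t^*(x)=1-x_1$, and $g$ is bounded and Lipschitz. By (7.1), $x\mapsto Q(x,\cdot)$ is Lipschitz in total variation, with an absolute constant. All these laws live in a fixed bounded subset of $E$, on which any $w\in\mathbf L^c$ oscillates by at most $C(N,d)[w]_1$. This bounds $[Qw]_1$ as required. Since $Q(x,\cdot)=\nu$ when $x_1=1$, we also have $[Qw]_*=0$.

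All value functions vanish on the support of $\nu$. We proceed by backward induction on the sites, where the values lie in $[0,1]$. Consider a site $(0,n,y)$ of type $\theta$ with $n<N$, and let $w=P_{n,y}v_{n+1}$. Since $\int_0^a(1-t)e^{-t}dt=ae^{-a}$, at this site
$$J_n(\cdot,a)=(c_n-a+aw/2)e^{-a}\le c_n\quad(a<1),\qquad J_n(\cdot,1)=w/(2e).$$
Moreover, $w=\nu_{n+1}v_{n+1}+\theta\gamma_{n+1}$, where $\gamma_k=\int s_k(\vartheta_k)v_k\,d\nu_k$. Choose $c_n=\nu_{n+1}v_{n+1}/(2e)$. Then the value at the site is
$$v_n=c_n+\gamma_{n+1}\theta^+/(2e).$$
One has $\gamma_N=1/4$, and the last formula gives $\gamma_n=\gamma_{n+1}\sqrt L/(256e)$ for $1\le n<N$. Neither $c_n$ nor $\gamma_n$ depends on the member of the family. Finally, $\delta=\theta^*\gamma_1/(2e)$. ∎

We now describe an idealized form of the problem. A *tree of stage $N$* is a single leaf, which shows its type when read. A *tree of stage $n<N$ and type $\theta$* has an infinite sequence of independent subtrees of stage $n+1$, whose types have law $(1+\theta s_{n+1})\mu_{n+1}$. An *exploration* reads a bounded number $T$ of leaves, chosen adaptively with the help of independent random numbers. It observes nothing else.

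**Proposition 7.4.** *Let $\mathbf P_\theta$ be the law of the record of an exploration of a tree of stage $0$ and type $\theta$. The relative entropy satisfies*
$$\mathrm{KL}(\mathbf P_0\,\|\,\mathbf P_{\theta^*})\le(\theta^*)^2\,\mathbf E_0[T].$$

The proof is in Appendix B.

*Proof of Theorem 7.2.* Suppose that an algorithm has mean absolute error at most $\delta/20$ on the whole family. Allow it at most $10K$ simulations, and compare its output with the midpoint of the two values of $V_0$. By Markov's inequality, this gives a test for $\theta_0$ that errs with probability at most $1/5$.

Each $Q(x,\cdot)$ is a mixture, with known weights, of known laws and at most one $P_{n,y}$ with $y\in\mathcal Y$. We may thus suppose that the test makes at most $10K$ queries, each of which names a site $(0,n,y)$ and returns a sample of $P_{n,y}$.

Choose $\vartheta_1,\dots,\vartheta_{N-1}$ independently and uniformly among the admissible maps. At most $20K$ sites are ever *met*, that is, named or returned. The likelihood of the past depends only on the types of the sites met. Given the past and these types, the remaining types are therefore uniformly arranged. For the stages $1\le n<N$, this has two consequences.

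- A site named before it has been met has a type whose law is within $20K/H^{d-2}$ of $\mu_n$ in total variation.
- A site returned from a site of type $\theta$ has a type with law exactly $(1+\theta s_n)\mu_n$. Each type occupies at least $H^{d-2}/(4L)$ sites, so the returned site has already been met with probability at most $80KL/H^{d-2}$. Otherwise it is uniform among the sites not yet met, independently of its type.

At stage $N$, the returned site is uniform given its type.

Hence the experiment can be coupled with an ideal one, in which returned sites of stage less than $N$ are always new, and newly named sites have independent types with law $\mu_n$. The coupling fails with probability at most
$$1000K^2L/H^{d-2}\le1000L/H,$$
which is less than $1/10$ for large $K$.

In the ideal experiment, identify all sites of stage $0$ with a single root. Its descendants form a tree of stage $0$. The positions of the sites, and the trees grown from newly named sites, can be generated without knowing $\theta_0$. We have thus obtained an exploration with $T\le10K$ that identifies $\theta_0$ with error probability at most $3/10$ under each hypothesis. So the total variation distance between $\mathbf P_0$ and $\mathbf P_{\theta^*}$ is at least $2/5$.

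However, Proposition 7.4 bounds the relative entropy by $1/10$, and Pinsker's inequality then bounds that distance by $\sqrt{1/20}<2/5$. This contradiction and Lemma 7.3 prove the theorem. ∎

## Appendix A. Auxiliary results

**Lemma A.1.** *If $\sup_z\mathbf E[W(z)^2]\le A$, then $F$ is $C$-Lipschitz on $[0,1)$, and (5.1) and (5.2) hold.*

*Proof.* Write $W=W(Z)$ and $g_a=g_a(x)$. For $a<a'$,
$$Y(a')-Y(a)=(W-g_a)\mathbf 1_{\{a<U\le a'\}}+(g_{a'}-g_a)\mathbf 1_{\{U>a'\}}.$$
We have $\mathbf E[W^2\mid U]\le A$, the density of $U$ on $[0,1)$ is at most $C_\lambda C_{t^*}$, and $a\mapsto g_a$ is $C$-Lipschitz. This gives the Lipschitz property, and (5.1) for $a'<1$. If $a<a'=1$, then (5.1) holds because $\rho_{ij}\ge1$.

For $\xi\in\{W,1\}$ and an interval $I\subset[0,1]$, let $M_I^\xi(a)$ be the centered mean of $k$ copies of $\xi\mathbf 1_{\{U\in I,\,U\le a\}}$. Symmetrize with independent random signs, condition on the sample, and order it by $U$. The supremum over $a$ is then bounded by a maximum of partial sums, and Doob's inequality gives
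$$\mathbf E\big[\sup_aM_I^\xi(a)^2\big]\le16\,\mathbf E[\xi^2\mathbf 1_{\{U\in I\}}]/k.$$
Now $\zeta_k(a)=M_{[0,1]}^W(a)-g_aM_{[0,1]}^1(a)$, and hence
$$\operatorname{osc}_I\zeta_k\le2\sup|M_I^W|+2C_g\sup|M_I^1|+C|I|\sup|M_{[0,1]}^1|.$$
Both bounds in (5.2) follow. ∎

**Lemma A.2.** *Let $(y_i)$ be a finite family of real numbers. Let $\theta_1,\dots,\theta_L>0$ satisfy $\theta_{j+1}=\theta_j/2$ and $\theta_1|y_i|\le1/2$. Set $\Pi_j^\pm=\prod_i(1\pm\theta_jy_i)$ and $\Pi_j=\Pi_j^+\vee\Pi_j^-$. Then*
$$\sum_{j=1}^L\frac{(\Pi_j^+-\Pi_j^-)^2}{(1+\Pi_j)^3}\le15.$$

*Proof.* Let $A_j=\theta_j|\sum_iy_i|$, $B_j=\theta_j^2\sum_iy_i^2$ and $\sigma_j=A_j+B_j$, so that $\sigma_{j+1}\le\sigma_j/2$. For $|u|\le1/2$, one has $u-u^2\le\log(1+u)\le u-u^2/4$. Hence
$$|\log\Pi_j^\pm|\le\sigma_j,\qquad A_j-B_j\le\log\Pi_j\le A_j-B_j/4.$$

If $\sigma_j\le1$, the $j$th term is at most $(2\sinh\sigma_j)^2\le6\sigma_j^2$. These terms sum to at most $8$.

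Every term is at most $\Pi_j^2/(1+\Pi_j)^3\le e^{-|\log\Pi_j|}\le1$. The ratio $B_j/A_j$ is halved at each step, so at most four indices satisfy $A_j/2<B_j<8A_j$. All other indices satisfy $|\log\Pi_j|\ge\sigma_j/9$. Those among them with $\sigma_j>1$ contribute at most $\sum_{k\ge0}e^{-2^k/9}<3$. ∎

## Appendix B. Information gathered by an exploration

Let $\mathcal H_t$ be the $\sigma$-field generated by the random numbers of an exploration and its first $t$ readings. Let $\mathcal H$ be the final $\sigma$-field. For $1\le n\le N$, consider the following property.

> $(\mathrm P_n)$ If the type $\vartheta$ of a tree of stage $n$ has law $\mu_n$, then every exploration satisfies $\mathbf E\big[\mathbf E[s_n(\vartheta)\mid\mathcal H]^2\big]\le\mathbf E[T]$.

Now explore a tree of stage $n<N$. Write $\mathbf P_\theta$ for the law when its type is $\theta$, and $\vartheta^{(i)}$ for the type of its $i$th subtree. Set
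$$y_{i,t}=\mathbf E_0[s_{n+1}(\vartheta^{(i)})\mid\mathcal H_t],$$
and let $y_i$ be the final value of this martingale.

**Lemma B.1.** *The martingale $y_{i,t}$ starts at $0$ and moves only when a leaf of subtree $i$ is read. The density of $\mathbf P_\theta$ with respect to $\mathbf P_0$ on $\mathcal H_t$ is $\Lambda_t(\theta)=\prod_i(1+\theta y_{i,t})$. If $(\mathrm P_{n+1})$ holds, then*
$$\sum_{i,t}\mathbf E_0[(y_{i,t}-y_{i,t-1})^2]=\sum_i\mathbf E_0[y_i^2]\le\mathbf E_0[T].\tag{B.1}$$

*Proof.* Fix the random numbers and a possible record of $t$ readings. Let $p_i(\theta')$ be the probability that the leaves read in subtree $i$ take the recorded values, when this subtree has type $\theta'$. The record has $\mathbf P_\theta$-probability
$$\prod_i\int p_i\,(1+\theta s_{n+1})\,d\mu_{n+1}.$$
Bayes' formula gives $y_{i,t}=\int p_is_{n+1}\,d\mu_{n+1}\big/\int p_i\,d\mu_{n+1}$. This proves the first two claims.

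Under $\mathbf P_0$, the subtrees are independent and their types have law $\mu_{n+1}$. Regard all subtrees except the $i$th as additional random numbers. Then $(\mathrm P_{n+1})$ and Jensen's inequality bound $\mathbf E_0[y_i^2]$ by the expected number of leaves read in subtree $i$. Summing over $i$ and using the orthogonality of martingale increments gives (B.1). ∎

**Lemma B.2.** *Property $(\mathrm P_n)$ holds for $1\le n\le N$.*

*Proof.* For $n=N$, the conditional expectation is $\pm1$ if the leaf is read and $0$ otherwise. So $(\mathrm P_N)$ holds.

Let $n<N$ and assume $(\mathrm P_{n+1})$. Write $\theta_j=\theta_{n,j}$. Let
$$M_{j,t}=\tfrac12\big(\Lambda_t(\theta_j)+\Lambda_t(-\theta_j)\big).$$
This is a $\mathbf P_0$-martingale starting at $1$, and we call its final value $M_j$. When the type has law $\mu_n$, the record has density $D=\frac1{2L}\sum_j(1+M_j)$ with respect to $\mathbf P_0$, and
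$$\mathbf E[s_n(\vartheta)\mid\mathcal H]=\frac1{64\sqrt L\,D}\sum_j\frac{M_j-1}{\theta_j}.$$
Let $\psi(u)=(u-1)^2/(u+1)$. The Cauchy–Schwarz inequality gives
$$\mathbf E\big[\mathbf E[s_n(\vartheta)\mid\mathcal H]^2\big]\le\frac1{2048}\sum_j\theta_j^{-2}\,\mathbf E_0[\psi(M_j)].\tag{B.2}$$

Suppose that reading $t$ takes place in subtree $i$, and set $\Pi_j^\pm=\prod_{i'\ne i}(1\pm\theta_jy_{i',t-1})$ and $\Pi_j=\Pi_j^+\vee\Pi_j^-$. Then
$$M_{j,t}-M_{j,t-1}=\frac{\theta_j}2(\Pi_j^+-\Pi_j^-)(y_{i,t}-y_{i,t-1}).$$
By (7.1), both $M_{j,t}$ and $M_{j,t-1}$ are at least $\Pi_j/4$. Since $\psi''(u)=8/(1+u)^3$, Taylor's formula gives
$$\psi(M_{j,t})-\psi(M_{j,t-1})\le\psi'(M_{j,t-1})(M_{j,t}-M_{j,t-1})+64\,\theta_j^2\,\frac{(\Pi_j^+-\Pi_j^-)^2}{(1+\Pi_j)^3}(y_{i,t}-y_{i,t-1})^2.$$
The first term on the right has mean zero under $\mathbf P_0$, and $\psi(1)=0$. Divide by $\theta_j^2$, sum over $j$ using Lemma A.2, and sum over $t$ using (B.1). This yields
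$$\sum_j\theta_j^{-2}\,\mathbf E_0[\psi(M_j)]\le960\,\mathbf E_0[T]\le1920\,\mathbf E[T],$$
where the last step uses $\mu_n(\{0\})=1/2$. With (B.2), this proves $(\mathrm P_n)$. ∎

*Proof of Proposition 7.4.* By (7.1), $|\theta^*y_i|\le1/2$. Also $\sum_iy_{i,t}$ is a bounded $\mathbf P_0$-martingale starting at $0$. Lemmas B.1 and B.2 therefore give
$$\mathrm{KL}(\mathbf P_0\,\|\,\mathbf P_{\theta^*})=-\mathbf E_0\Big[\sum_i\log(1+\theta^*y_i)\Big]\le(\theta^*)^2\sum_i\mathbf E_0[y_i^2]\le(\theta^*)^2\,\mathbf E_0[T].\qquad∎$$
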